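\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\re}{Re}

\title{Quadrature rules and heat flow on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandolini, Choirat, Colzani, Gigante, Seri and Travaglini proved that a positive quadrature rule on a compact $d$ dimensional manifold, exact for the eigenfunctions with eigenvalues $\lambda^2<r^2$, satisfies
\begin{equation*}
\Big|\sum_{j=1}^N\omega_jf(z_j)-\int_\M f(x)\,dx\Big|\le cr^{-\alpha}\|f\|_{\W^{\alpha,p}}
\end{equation*}
for all $1\le p\le+\infty$ and $\alpha>d/p$. We give a short proof of this theorem, based on the Gaussian upper bound for the heat kernel, one integration by parts, and the maximum modulus principle.
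\end{abstract}

\section{Introduction}

Let $\M$ be a smooth, compact, connected Riemannian manifold of dimension $d$, without boundary. We write $|x-y|$ for the distance and $dx$ for the Riemannian measure, scaled to have mass one. Let $\Delta$ be the non-negative Laplace--Beltrami operator and $\{\varphi_\lambda\}$ a real orthonormal basis of eigenfunctions, $\Delta\varphi_\lambda=\lambda^2\varphi_\lambda$, with $\varphi_0=1$. For $\alpha>0$ and $1\le p\le+\infty$, the Sobolev space $\W^{\alpha,p}$ is the set of functions $f=(I+\Delta)^{-\alpha/2}g$ with $g\in\mathbb{L}^p(\M)$, and $\|f\|_{\W^{\alpha,p}}=\|g\|_p$.

A quadrature rule with nodes $z_j$ and weights $\omega_j$ replaces $dx$ with the measure $\nu=\sum_j\omega_j\delta_{z_j}$. We say that a measure $\nu$, atomic or not, is \emph{exact below $r$} if
\begin{equation*}
\int_\M\varphi_\lambda(x)\,d\nu(x)=\int_\M\varphi_\lambda(x)\,dx\qquad\text{for all }0\le\lambda<r.
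\end{equation*}
How well does such a measure integrate functions of finite smoothness? The answer is the main theorem of \cite{BCCGST}, Theorem 2.12 in the preprint of December 2010, and our purpose is to prove it in a simpler way. It is the first of the following statements. The other two, also from \cite{BCCGST}, show that it leads to rules of optimal order.

\medskip
\textit{(1) Let $1\le p\le+\infty$ and $\alpha>d/p$. There is a constant $c$, depending only on $\M$, $p$, $\alpha$, such that for all $r>0$, all probability measures $\nu$ exact below $r$, and all $f\in\W^{\alpha,p}$,}
\begin{equation*}
\Big|\int_\M f(x)\,d\nu(x)-\int_\M f(x)\,dx\Big|\le cr^{-\alpha}\|f\|_{\W^{\alpha,p}}.
\end{equation*}

\textit{(2) For the same $p$ and $\alpha$, and for every $N$, some rule with $N$ nodes and positive weights has error at most $cN^{-\alpha/d}\|f\|_{\W^{\alpha,p}}$.}

\medskip
\textit{(3) No choice of $N$ nodes and weights improves the order $N^{-\alpha/d}$.}

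\medskip
The circle $\mathbb{R}/\mathbb{Z}$ shows what to expect. The rule with $N$ equally spaced nodes and equal weights is exact below $r=2\pi N$, and its evolution under the heat equation is
\begin{equation*}
e^{-t\Delta}\nu(x)=1+2\sum_{k=1}^{+\infty}\exp(-k^2r^2t)\cos(krx).
\end{equation*}
Before time $r^{-2}$ this function has peaks of height about $(r^2t)^{-1/2}$. Afterwards it approaches $1$ exponentially fast in $r^2t$. We shall prove the corresponding upper bounds for every exact probability measure on every manifold, and (1) will follow by an integration in $t$. The point is to bound the temperature at time $r^{-2}$. Since $\nu$ is positive, the maximum temperature can fall only polynomially in time. Since $\nu$ is exact, its excess over $1$ must fall exponentially. These two facts are compatible only if the maximum temperature at time $r^{-2}$ is already bounded by a constant.

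On spheres, estimates of type (1) go back to \cite{HS}, \cite{BH} and \cite{HMS}. The proof for manifolds in \cite{BCCGST} cuts the Bessel kernel into dyadic frequency blocks, localizes each block by pseudodifferential techniques, and bounds the $\nu$ measure of small balls with the band limited majorants constructed in \cite{CGT}. The closest alternative we know is that of Mhaskar \cite{Mhaskar}, which builds on \cite{MM}, \cite{FM1} and \cite{FM2}. It starts from a Gaussian upper bound, as we do, and covers more general spaces, where the heat kernel need not be positive or come from a differential operator. It goes through a localization theorem for the kernels of smooth spectral cutoffs, the resulting theory of approximation by eigenfunctions, and a regularity theorem for positive quadrature measures. The proof below uses none of these results. It involves no spectral cutoff, no dyadic decomposition, and no lower or gradient bound for the heat kernel.

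Several ideas are borrowed. The representation of Bessel potentials by the heat kernel, the splitting at time $r^{-2}$, and a comparison between heat kernels at two times all appear in \cite{BCCGST}, notably in the proof of Theorem 3.1 there. The $\mathbb{L}^2$ decay of the heat flow of an exact rule is exploited in \cite{Steinerberger}. Bounds like Lemma \ref{complex} are known, see \cite{Davies} and \cite{CCO}, and we prove ours by the exponential weight method of Gaffney \cite{Gaffney} and Davies. Complex analysis in the time variable is used in \cite{MN} and \cite{EI} to obtain decay for high frequency functions on the discrete cube, and in \cite{CS} to obtain Gaussian bounds. Estimates related to Lemma \ref{gap} are derived from spectral multipliers in \cite{IO}. What we contribute is the way Lemmas \ref{positive} and \ref{gap} are obtained and combined to give (1).

The next section proves (1), and then (2) and (3), for which we essentially follow \cite{BCCGST}. The last section contains some remarks and, for completeness, a brief version of the argument in \cite{BCCGST} for the following companion result.

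\medskip
\textit{(4) Let $d/2<\alpha<d/2+1$. Given a partition of $\M$ into sets of diameter at most $\delta$, one can pick a node in each set so that the associated Riemann sum has error at most $c\delta^\alpha\|f\|_{\W^{\alpha,2}}$.}

\section{Main results}

We begin with the standard facts on the heat kernel that will be used. The letter $c$ stands for positive constants that depend only on $\M$ and, where these occur, on $p$ and $\alpha$. For $\re z>0$ the series
\begin{equation*}
W(z,x,y)=\sum_\lambda\exp(-\lambda^2z)\varphi_\lambda(x)\varphi_\lambda(y)
\end{equation*}
converges locally uniformly together with all its derivatives. For a finite measure or an integrable function $\mu$, put $\F\mu(\lambda)=\int_\M\varphi_\lambda\,d\mu$ and
\begin{equation*}
e^{-z\Delta}\mu(y)=\int_\M W(z,x,y)\,d\mu(x)=\sum_\lambda\exp(-\lambda^2z)\F\mu(\lambda)\varphi_\lambda(y).
\end{equation*}
For real $t>0$ the kernel is positive and $\int_\M W(t,x,y)\,dx=1$, so $e^{-t\Delta}$ is a contraction in the supremum norm. See \cite[Chapter VI]{Chavel}. The only deeper fact we quote is the classical Gaussian upper bound, see \cite{LY} or \cite[Chapter 5]{Davies}:
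\begin{equation*}
W(t,x,y)\le ct^{-d/2}\exp\big(-|x-y|^2/(ct)\big),\qquad 0<t\le1.
\end{equation*}
Set $V(t)=\min\{1,t^{d/2}\}$. Since the diameter of $\M$ is finite and $W$ is bounded for $t\ge1$, the Gaussian bound implies that for all $t>0$
\begin{equation}\label{heat}
0\le W(t,x,y)\le cV(t)^{-1}\exp\big(-2|x-y|/\sqrt t\,\big).
\end{equation}
Balls of radius $s$ have measure at most $\min\{1,cs^d\}$, hence
\begin{equation}\label{volume}
\int_\M\exp\big(-|x-y|/\sqrt t\,\big)\,dx=\int_0^{+\infty}e^{-s}\,\big|\{x:|x-y|\le s\sqrt t\}\big|\,ds\le cV(t).
\end{equation}
Note also that $V(s)/V(t)\le(s/t)^{d/2}$ when $0<t\le s$.

The first lemma says that a positive distribution of heat cannot cool too quickly.

\begin{lem}\label{positive}
If $\nu$ is a finite positive measure and $0<t\le s$, then
\begin{equation*}
\|e^{-t\Delta}\nu\|_\infty\le c\,(s/t)^{d/2}\,\|e^{-s\Delta}\nu\|_\infty.
\end{equation*}
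\end{lem}

\begin{proof}
Fix $y$ and let $g(x)=\exp(-|x-y|/\sqrt s)$. By the triangle inequality, Jensen's inequality for the function $1/u$, and then \eqref{heat} and \eqref{volume},
\begin{equation*}
\frac{e^{-s\Delta}g(x)}{g(x)}\ge\int_\M W(s,x,\xi)e^{-|x-\xi|/\sqrt s}\,d\xi\ge\Big(\int_\M W(s,x,\xi)e^{|x-\xi|/\sqrt s}\,d\xi\Big)^{-1}\ge\frac1c.
\end{equation*}
Thus $W(t,x,y)\le cV(t)^{-1}g(x)\le cV(t)^{-1}e^{-s\Delta}g(x)$. Integrating against $\nu$ and using the symmetry of the kernel, we get
\begin{equation*}
e^{-t\Delta}\nu(y)\le\frac{c}{V(t)}\int_\M g(x)\,e^{-s\Delta}\nu(x)\,dx\le c\,\frac{V(s)}{V(t)}\,\|e^{-s\Delta}\nu\|_\infty.\qedhere
\end{equation*}
\end{proof}

Next we need to know that functions without low frequencies decay exponentially in the supremum norm. This will come from the maximum modulus principle, once we have a polynomial bound at complex times.

\begin{lem}\label{complex}
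If $\re z>0$ and $y\in\M$, then
\begin{equation*}
\int_\M|W(z,x,y)|\,dx\le c\,(|z|/\re z)^{d/2}.
\end{equation*}
\end{lem}

\begin{proof}
Write $z=t+\zeta$ with $t=\re z/2$, so that $\re\zeta=t$ and $|\zeta|\le|z|$. Let $R=|z|/\sqrt t\ge\sqrt t$, and for $0\le s\le1$ define
\begin{equation*}
w(x)=\exp(|x-y|/R),\qquad h(s,x)=W(t+s\zeta,x,y),\qquad E(s)=\int_\M|h|^2w\,dx.
\end{equation*}
Then $\partial h/\partial s=-\zeta\Delta h$. The weight is Lipschitz, with $|\zeta||\nabla w|\le\sqrt t\,w$ almost everywhere. Integration by parts gives
\begin{align*}
E'(s)&=-2t\int_\M|\nabla h|^2w\,dx-2\re\Big(\zeta\int_\M\overline h\,\nabla h\cdot\nabla w\,dx\Big)\\
&\le\int_\M\big(-2t|\nabla h|^2+2\sqrt t\,|\nabla h||h|\big)w\,dx\le\tfrac12E(s).
\end{align*}
Hence $E(1)\le\sqrt e\,E(0)$, and $E(0)\le c/V(t)$ by \eqref{heat} and \eqref{volume}, because $R\ge\sqrt t$. By the Cauchy--Schwarz inequality and \eqref{volume} again,
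\begin{equation*}
\Big(\int_\M|W(z,x,y)|\,dx\Big)^2\le E(1)\int_\M\frac{dx}{w(x)}\le c\,\frac{V(R^2)}{V(t)}\le c\Big(\frac{|z|}{t}\Big)^d.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{gap}
Let $r>0$ and let $v$ be a bounded function with $\F v(\lambda)=0$ for all $\lambda<r$. Then for every $t>0$,
\begin{equation*}
\|e^{-t\Delta}v\|_\infty\le c\exp(-r^2t/2)\,\|v\|_\infty.
\end{equation*}
\end{lem}

\begin{proof}
For $t\le r^{-2}$ it is enough that $e^{-t\Delta}$ is a contraction. Fix $y$ and consider, on the half plane $\re z\ge r^{-2}$, the holomorphic function
\begin{equation*}
G(z)=(r^2z)^{-d/2}e^{r^2z}\,e^{-z\Delta}v(y)=(r^2z)^{-d/2}\sum_{\lambda\ge r}e^{-(\lambda^2-r^2)z}\F v(\lambda)\varphi_\lambda(y).
\end{equation*}
Each term of the series has its largest modulus on the line $\re z=r^{-2}$. The sum of these moduli is at most $e\|v\|_2W(2r^{-2},y,y)^{1/2}<+\infty$, by the Cauchy--Schwarz inequality. Therefore $G(z)\to0$ as $z\to\infty$ in the half plane, and $|G|$ attains its maximum on the boundary line. There $|z|/\re z=r^2|z|$ and $|e^{r^2z}|=e$, so Lemma \ref{complex} gives $|G(z)|\le c\|v\|_\infty$. In particular, for real $t\ge r^{-2}$,
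\begin{equation*}
|e^{-t\Delta}v(y)|\le c\,(r^2t)^{d/2}\exp(-r^2t)\|v\|_\infty\le c\exp(-r^2t/2)\|v\|_\infty.\qedhere
\end{equation*}
\end{proof}

We now play the polynomial bound in Lemma \ref{positive} against the exponential bound in Lemma \ref{gap}.

\begin{lem}\label{flow}
Let $\nu$ be a probability measure exact below $r>0$, and let $u_t=e^{-t\Delta}\nu-1$. If $1\le p\le+\infty$ and $1/p+1/q=1$, then
\begin{equation*}
\|u_t\|_q\le
\begin{cases}
c\,(r^2t)^{-d/(2p)}&\text{if }0<t\le r^{-2},\\
c\exp(-r^2t/2)&\text{if }t\ge r^{-2}.
\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
For every $t$ the function $e^{-t\Delta}\nu$ is continuous, non-negative and has mean one. Hence $\|u_t\|_1\le2$ and $\|u_t\|_\infty\le\|e^{-t\Delta}\nu\|_\infty$. Put $\tau=r^{-2}$ and $A=\|e^{-\tau\Delta}\nu\|_\infty<+\infty$. By exactness, $\F u_\tau(\lambda)=0$ for $\lambda<r$. Since $u_{K\tau}=e^{-(K-1)\tau\Delta}u_\tau$, Lemma \ref{gap} gives
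\begin{equation}\label{decay}
\|u_{K\tau}\|_\infty\le c\,e^{-K/2}A\qquad\text{for all }K\ge1.
\end{equation}
Together with Lemma \ref{positive}, this implies
\begin{equation*}
A\le cK^{d/2}\|1+u_{K\tau}\|_\infty\le cK^{d/2}+cK^{d/2}e^{-K/2}A.
\end{equation*}
Choose $K$, depending only on $\M$, so large that the last term is at most $A/2$. Then $A\le c$.

The estimate for $t\ge\tau$ now follows from \eqref{decay}, since $\|u_t\|_q\le\|u_t\|_\infty$. For $t\le\tau$, Lemma \ref{positive} gives $\|u_t\|_\infty\le c(r^2t)^{-d/2}$, and it remains to use $\|u_t\|_q\le\|u_t\|_1^{1/q}\|u_t\|_\infty^{1/p}$.
\end{proof}

One integration in time proves statement (1).

\begin{thm}\label{main}
Let $1\le p\le+\infty$ and $\alpha>d/p$. Every $f\in\W^{\alpha,p}$ has a continuous representative. If $\nu$ is a probability measure exact below $r>0$, then
\begin{equation*}
\Big|\int_\M f(x)\,d\nu(x)-\int_\M f(x)\,dx\Big|\le cr^{-\alpha}\|f\|_{\W^{\alpha,p}},
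\end{equation*}
where $c$ depends only on $\M$, $p$ and $\alpha$.
\end{thm}

\begin{proof}
Write $f=(I+\Delta)^{-\alpha/2}g$ with $g\in\mathbb{L}^p(\M)$, and let $1/p+1/q=1$. We have
\begin{equation*}
f=\frac1{\Gamma(\alpha/2)}\int_0^{+\infty}t^{\alpha/2-1}e^{-t}\,e^{-t\Delta}g\,dt.
\end{equation*}
Indeed, H\"older's inequality and \eqref{heat} give $\|e^{-t\Delta}g\|_\infty\le cV(t)^{-1/p}\|g\|_p$. As $\alpha>d/p$, the integral converges absolutely in the supremum norm to a continuous function, whose Fourier coefficients are $(1+\lambda^2)^{-\alpha/2}\F g(\lambda)$. By the symmetry of the kernel, the integral of $e^{-t\Delta}g$ against $d\nu-dx$ equals $\int_\M gu_t\,dx$. Hence, by H\"older's inequality, Lemma \ref{flow} and the substitution $s=r^2t$,
\begin{align*}
\Big|\int_\M f\,d\nu-\int_\M f\,dx\Big|
&\le c\|g\|_p\int_0^{+\infty}t^{\alpha/2-1}\|u_t\|_q\,dt\\
&\le cr^{-\alpha}\|g\|_p\Big(\int_0^1s^{(\alpha-d/p)/2-1}\,ds+\int_1^{+\infty}s^{\alpha/2-1}e^{-s/2}\,ds\Big).
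\end{align*}
Both integrals are finite.
\end{proof}

The proof of (1) is complete. Statement (2) follows from it by a convexity argument.

\begin{cor}\label{exist}
Let $1\le p\le+\infty$ and $\alpha>d/p$. For every $N\ge1$ there are nodes $z_1,\dots,z_N$, not necessarily distinct, and positive weights $\omega_1,\dots,\omega_N$ such that for all $f\in\W^{\alpha,p}$,
\begin{equation*}
\Big|\sum_{j=1}^N\omega_jf(z_j)-\int_\M f(x)\,dx\Big|\le cN^{-\alpha/d}\|f\|_{\W^{\alpha,p}}.
\end{equation*}
\end{cor}

\begin{proof}
Let $n(r)$ be the number of eigenfunctions with $\lambda<r$. For $r\ge1$, \eqref{heat} gives
\begin{equation*}
n(r)\le e\sum_\lambda\exp(-\lambda^2/r^2)=e\int_\M W(r^{-2},x,x)\,dx\le c_0r^d.
\end{equation*}
The continuous map $x\mapsto(\varphi_\lambda(x))_{0<\lambda<r}$ from $\M$ to $\mathbb{R}^{n(r)-1}$ has mean zero, so the origin is in the convex hull of its compact image. By Carath\'eodory's theorem, the origin is a convex combination of at most $n(r)$ values of this map. In other words, some probability measure with at most $n(r)$ atoms is exact below $r$. If $N\ge c_0$, apply Theorem \ref{main} with $r=(N/c_0)^{1/d}$. If $N<c_0$, apply it to a single Dirac mass, with $r^2$ the first positive eigenvalue. Repeating a node and splitting its weight brings the number of nodes to exactly $N$.
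\end{proof}

For statement (3) one uses the familiar bump functions that avoid the nodes, see \cite{Novak} and \cite{BCCGST}. We estimate their norms with a Marchaud type formula for fractional powers, which treats all $p$ at once.

\begin{thm}\label{lower}
Let $1\le p\le+\infty$ and $\alpha>0$. Given any $N\ge1$ points in $\M$, there is a smooth function $f$ that vanishes near these points and satisfies
\begin{equation*}
\int_\M f(x)\,dx=1,\qquad\|f\|_{\W^{\alpha,p}}\le cN^{\alpha/d}.
\end{equation*}
Any rule with these nodes has error at least $c^{-1}N^{-\alpha/d}\|f\|_{\W^{\alpha,p}}$ on this function.
\end{thm}

\begin{proof}
Fix a closed cube in a coordinate chart and divide it into $n^d$ equal cubes, with $n=\lceil(2N)^{1/d}\rceil$. At least half of them have no node in their interior. In the interior of each of these, place a translated and dilated copy of a fixed non-negative smooth bump of height one. The sum of the copies has integral bounded below independently of $N$. Let $f$ be this sum divided by its integral, and fix an integer $k>\alpha/2$. With $L=I+\Delta$, we have $\|f\|_\infty\le c$ and $\|L^kf\|_\infty\le cn^{2k}$. Since $e^{-tL}$ is a contraction and $I-e^{-tL}=\int_0^te^{-sL}L\,ds$,
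\begin{equation*}
\|(I-e^{-tL})^kf\|_\infty\le c\min\{1,(n^2t)^k\}.
\end{equation*}
Comparing Fourier coefficients, with $\gamma=\int_0^{+\infty}t^{-\alpha/2-1}(1-e^{-t})^k\,dt$, one finds
\begin{equation*}
L^{\alpha/2}f=\gamma^{-1}\int_0^{+\infty}t^{-\alpha/2-1}(I-e^{-tL})^kf\,dt.
\end{equation*}
It follows that $\|f\|_{\W^{\alpha,p}}\le\|L^{\alpha/2}f\|_\infty\le cn^\alpha\le cN^{\alpha/d}$.
\end{proof}

\section{Further results}

Statement (4) is independent of the previous section. The random choice of nodes below is the one in \cite{BCCGST}, with the computation phrased as a variance.

\begin{thm}
Let $d/2<\alpha<d/2+1$. Let $U_1,\dots,U_N$ be a partition of $\M$ into non-empty measurable sets, with measures $\omega_j$ and diameters at most $\delta$. There are points $z_j\in U_j$ such that for all $f\in\W^{\alpha,2}$,
\begin{equation*}
\Big|\sum_{j=1}^N\omega_jf(z_j)-\int_\M f(x)\,dx\Big|\le c\delta^\alpha\|f\|_{\W^{\alpha,2}}.
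\end{equation*}
\end{thm}

\begin{proof}
Sets of measure zero play no role and can be discarded. In this range of $\alpha$, the Sobolev imbedding theorem \cite[Chapter 4]{Taylor} states that
\begin{equation*}
|f(x)-f(y)|\le c|x-y|^{\alpha-d/2}\|f\|_{\W^{\alpha,2}}.
\end{equation*}
Choose the $z_j$ independently and uniformly in the sets $U_j$. The functionals $X_j(f)=\int_{U_j}(f(z_j)-f(x))\,dx$ are independent random vectors in the Hilbert space dual to $\W^{\alpha,2}$. They have mean zero, and $\|X_j\|\le c\,\omega_j\delta^{\alpha-d/2}$. Since $\omega_j\le c\delta^d$ and $\sum_j\omega_j=1$,
\begin{equation*}
\mathbb{E}\Big\|\sum_jX_j\Big\|^2=\sum_j\mathbb{E}\|X_j\|^2\le c\delta^{2\alpha-d}\sum_j\omega_j^2\le c\delta^{2\alpha}.
\end{equation*}
At least one choice of the nodes does as well as the average.
\end{proof}

The remaining remarks concern the proof of Theorem \ref{main}.

\begin{rem}
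The regularity of exact positive measures, which is an ingredient of the earlier proofs, is here a by-product. The proof of Lemma \ref{positive} with $s=r^{-2}$, and the bound $A\le c$ in Lemma \ref{flow}, give
\begin{equation*}
\int_\M\exp(-r|x-y|)\,d\nu(x)\le cr^{-d}.
\end{equation*}
In particular, every ball of radius $1/r$ has $\nu$ measure at most $cr^{-d}$.
\end{rem}

\begin{rem}
Some estimate like Lemma \ref{gap} is contained in the theorem itself. If $v$ is real, $\|v\|_\infty\le1$ and $\F v(\lambda)=0$ for $\lambda<r$, then $(1+v(x))\,dx$ is a probability measure exact below $r$. By duality, the case $p=1$ of Theorem \ref{main} then gives the Bohr type inequality
\begin{equation*}
\|(I+\Delta)^{-\alpha/2}v\|_\infty\le cr^{-\alpha},\qquad\alpha>d.
\end{equation*}
The direct application of Parseval's identity and \eqref{heat} yields only $\|e^{-t\Delta}v\|_\infty\le cV(t)^{-1/2}\exp(-r^2t/2)$, which for large $r$ is of no use until times of order $r^{-2}\log r$. The maximum modulus principle removes the factor $V(t)^{-1/2}$.
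\end{rem}

\begin{rem}
Weights of both signs can be allowed under a regularity assumption, as in \cite{HMS} and \cite{Mhaskar}. Suppose that a real measure $\nu$ is exact below $r$ and that $\|e^{-r^{-2}\Delta}|\nu|\,\|_\infty\le A$. Then $1\le|\nu|(\M)\le A$. Applying Lemma \ref{positive} to $|\nu|$ and Lemma \ref{gap} to $e^{-r^{-2}\Delta}\nu-1$, one obtains Lemma \ref{flow} and Theorem \ref{main} with $cA$ in place of $c$.
\end{rem}

\begin{rem}
Theorem \ref{main} also yields the corresponding estimate in Besov spaces, which are the classes considered in \cite{HMS} and \cite{Mhaskar}. If $d/p<\beta<\alpha$ and $f=f_0+f_1$, the error on $f$ is at most
\begin{equation*}
cr^{-\beta}\big(\|f_0\|_{\W^{\beta,p}}+r^{\beta-\alpha}\|f_1\|_{\W^{\alpha,p}}\big).
\end{equation*}
Taking the infimum over all such decompositions, the error on the unit ball of the real interpolation space $(\W^{\beta,p},\W^{\alpha,p})_{\vartheta,\infty}$, $0<\vartheta<1$, is at most $cr^{-\sigma}$, where $\sigma=(1-\vartheta)\beta+\vartheta\alpha$ is the smoothness of that space.
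\end{rem}

\end{document}
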